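\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}

\title{How much of an $S_n$-orbit can lie on a subspace of given codimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v\in\RR^n$ have distinct coordinates with nonzero sum. Huang, McKinnon, and Satriano conjectured, and Pawlowski proved, that a hyperplane through the origin contains at most $2\lfloor n/2\rfloor(n-2)!$ points of $S_nv$. We treat subspaces of any codimension $k<n/2$. We prove that the maximum is exactly $2^kk!\binom{\lfloor n/2\rfloor}{k}(n-2k)!$ whenever $n$ is even, and also for odd $n\geq10^6k$. For the other odd $n$ we determine it within a factor of $\sqrt{n/(n-2k)}$. The main step is an upper bound that holds over every field and in every codimension.
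\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Motivated by a problem in invariant theory, Huang, McKinnon, and Satriano \cite{HMS} asked how many points of an orbit of a finite group can satisfy one linear equation. They concentrated on the action of $S_n$ on the coordinates of $\RR^n$. We study the same question for a system of equations.

\begin{question}
Let $M(n,k)=\max_{v,H}|H\cap S_nv|$, where $H\subset\RR^n$ is a linear subspace of codimension $k$, and $v\in\RR^n$ has distinct coordinates with nonzero sum. What is $M(n,k)$?
\end{question}

The main theorem of \cite{HMS} says that $M(n,1)\leq n!/p$, where $p$ is the largest prime not exceeding $n$. Its authors conjectured that $M(n,1)=2\lfloor n/2\rfloor(n-2)!$ for $n\geq3$. Pawlowski \cite{Paw} proved this using the Sperner property of Bruhat order, and Kong and Zeng \cite{KZ} obtained a related result for complex hyperplanes. More recent work \cite{BBDV,DNPTV,HPZ} studies the anticoncentration of a linear form on $S_nv$, with stronger bounds when its coefficients take many values. We know of no earlier sharp result in higher codimension.

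For $0\leq k<n/2$, put
\[
N(n,k)=2^kk!\binom{\lfloor n/2\rfloor}{k}(n-2k)!=
\begin{cases}
\dfrac{n!}{n(n-2)\cdots(n-2k+2)},& n\text{ odd},\\[3mm]
\dfrac{n!}{(n-1)(n-3)\cdots(n-2k+1)},& n\text{ even}.
\end{cases}
\]
The first example below explains this number. The second shows that it is not always the answer.

\begin{example}\label{ex:pairs}
Let $v=(1,\dots,n)$, and define $H$ by the equations $x_{2i-1}+x_{2i}=\frac2n\sum_jx_j$ for $1\leq i\leq k$. A point of $H\cap S_nv$ is given by $k$ disjoint ordered pairs with sum $n+1$, followed by an ordering of the other entries. Hence $M(n,k)\geq N(n,k)$.
\end{example}

\begin{example}\label{ex:pentagon}
Let $H\subset\RR^5$ be spanned by $(1,\dots,1)$, $(\cos\frac{2\pi j}5)_j$, and $(\sin\frac{2\pi j}5)_j$. This subspace is stable under a dihedral group of order $10$, and its general point has distinct coordinates with nonzero sum. Hence $M(5,2)\geq10>8=N(5,2)$.
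\end{example}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $1\leq k<n/2$. If $n$ is even, or if $n\geq10^6k$, then
\[
M(n,k)=N(n,k).
\]
For every odd $n$, we have $N(n,k)\leq M(n,k)\leq N(n,k)\sqrt{n/(n-2k)}$.
\end{theorem}

We have not optimized the constant $10^6$. Example~\ref{ex:pentagon} shows that some restriction on odd $n$ is necessary. We do not determine the exact value for $k\geq2$ and odd $n<10^6k$, and we do not know whether $(5,2)$ is the only exception to the formula.

Theorem~\ref{thm:main} rests on a bound that needs no hypothesis on the field, the codimension, or the sum of the coordinates. Given a field $K$ and $v\in K^n$, let $E_v=\{x:\sum_ix_i=\sum_iv_i\}$. A \emph{$k$-flat for $v$} is an affine subspace of $E_v$ that has codimension $k$ in $E_v$. If $\sum_iv_i\neq0$ and $H$ is a linear subspace of codimension $k$ meeting $S_nv$, then $H\cap E_v$ is a $k$-flat with the same orbit points as $H$. Thus it is enough to prove upper bounds for flats.

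\begin{theorem}\label{thm:fields}
Let $K$ be a field, let $v\in K^n$ have distinct coordinates, and let $L$ be a $k$-flat for $v$, where $0\leq k\leq n-1$. Let $n_1>n_2>\cdots$ be the integers in $[n]=\{1,\dots,n\}$ that are nonzero in $K$. Delete from $[n]$ those of $n_2,n_4,\dots,n_{2k}$ that exist. Then $|L\cap S_nv|$ is at most the product of the $n-1-k$ largest remaining integers.

In particular, if $2k<n$ and the characteristic of $K$ is $0$ or greater than $n$, then
\begin{equation}\label{eq:U}
|L\cap S_nv|\leq U(n,k):=\frac{n!}{(n-1)(n-3)\cdots(n-2k+1)}.
\end{equation}
\end{theorem}

The dependence on the characteristic is needed, and in each positive characteristic there are infinitely many sharp cases (Example~\ref{ex:charp}). Over $\CC$, the bound for flats of dimension $d\leq n/2$ is sharp up to a factor exponential in $d$ (Example~\ref{ex:lowdim}).

The proofs go as follows. As in \cite{HMS}, we cut out the orbit by elementary symmetric polynomials and apply B\'ezout's Theorem. Where \cite{HMS} uses the curve given by the first $n-1$ equations, we use the varieties given by the first $j$ equations for every $j$. A tangency argument at infinity limits how improperly a flat can meet them. This lets us omit $k$ equations of large degree, which proves Theorem~\ref{thm:fields} and settles even $n$. For odd $n$ we need a further saving. We show, using Fourier analysis and disjoint bases in a matroid, that a flat with many orbit points satisfies an equation in at most two variables. An induction then completes the argument.

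The same induction identifies the extremal configurations for even $n$.

\begin{proposition}\label{prop:equality}
Let $k\geq1$, let $n\geq10^6k$ be even, and let $v\in\RR^n$ have distinct coordinates with mean $c/2$. A $k$-flat $L$ for $v$ contains $N(n,k)$ points of $S_nv$ if and only if $y\mapsto c-y$ permutes the coordinates of $v$ and, after relabeling the variables,
\[
L=\{x\in E_v:x_1+x_2=\dots=x_{2k-1}+x_{2k}=c\}.
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:fields} via algebraic geometry}

Extending scalars, we may assume that $K$ is algebraically closed. Let $e_s$ be the $s$-th elementary symmetric polynomial. We write $\one=(1,\dots,1)$ and $x^s=(x_1^s,\dots,x_n^s)$, and $\PP(Z)$ denotes the projectivization of a cone $Z$. Annihilators are taken with respect to the form $\sum_ia_ix_i$.

\begin{definition}
For $1\leq j\leq n$, let
\[
Y_j=\{x\in K^n:e_1(x)=\dots=e_j(x)=0\},\qquad
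\Sigma_j=\{x\in Y_j:s\,e_s(x)=0\text{ for all }s\}.
\]
Let $h_j$ be the number of integers in $\{j+1,\dots,n\}$ that are nonzero in $K$, and let $\sigma_j=n-j-h_j$.
\end{definition}

The map $(e_1,\dots,e_n)\colon K^n\to K^n$ is finite and surjective, so $\dim Y_j=n-j$ and $\dim\Sigma_j=\sigma_j$. In characteristic $0$ we simply have $\Sigma_j=\{0\}$.

Fix $j$, and for $x\in Y_j$ let $N_x=\Span(\one,x,\dots,x^{j-1})$. The identity
\[
\frac{\partial e_s}{\partial x_i}=\sum_{l=0}^{s-1}(-x_i)^le_{s-1-l}(x)
\]
shows that $N_x$ is the span of the gradients of $e_1,\dots,e_j$ at $x$.

\begin{lemma}\label{lem:rank}
If $x\in Y_j\smallsetminus\Sigma_j$, then $\dim N_x=j$.
\end{lemma}

\begin{proof}
Let $P(t)=\prod_i(t-x_i)$. The polynomial
\[
nP(t)-tP'(t)=\sum_{s>j}(-1)^ss\,e_s(x)\,t^{n-s}
\]
is nonzero and has degree at most $n-j-1$. It vanishes to order at least $\mu-1$ at a root of $P$ of multiplicity $\mu$. Therefore $P$ has at least $j+1$ distinct roots, and the lemma follows from the Vandermonde determinant.
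\end{proof}

The next lemma is an instance of Zak's theorem on tangencies \cite{Zak}. In our setting it has a short direct proof.

\begin{lemma}\label{lem:contact}
If $a\in K^n$ is not a multiple of $\one$, then
\[
C_a=\{[x]\in\PP(Y_j)\smallsetminus\PP(\Sigma_j):a\in N_x\}
\]
has dimension at most $\sigma_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $C_a$ is defined in $\PP(Y_j)\smallsetminus\PP(\Sigma_j)$ by the vanishing of minors, so it is closed there. Suppose $\dim C_a>\sigma_j$. A general linear subspace of codimension $\sigma_j$ misses $\PP(\Sigma_j)$ and meets the closure of $C_a$ in positive dimension. Hence $C_a$ contains an irreducible projective curve $\Gamma$.

For $[x]\in\Gamma$ there is a unique expression $a=\sum_{s=0}^{j-1}f_s(x)x^s$. By Cramer's rule, $f_s$ is regular on the punctured cone over $\Gamma$, and by uniqueness it is homogeneous of degree $-s$. Thus for each $i$, the function $f_s(x)x_i^s$ is regular on $\Gamma$, hence constant. If $s\geq1$, this constant is $0$, because $\Gamma$ meets the hyperplane $x_i=0$. As this holds for all $i$, we get $f_s=0$ for all $s\geq1$. So $a$ is a multiple of $\one$, a contradiction.
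\end{proof}

\begin{proposition}\label{prop:dimension}
Let $W$ be a linear subspace of codimension $k$ in $Y_1$. Then
\[
\dim(W\cap Y_j)\leq n-j-\min(k,\lfloor h_j/2\rfloor).
\]
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $W\cap Y_j$ with its reduced structure, and write $\dim Z=n-j-c$. Assuming $c<k$, we must show $c\geq\lfloor h_j/2\rfloor$. If $Z\subset\Sigma_j$, then $c\geq h_j$, so suppose $Z\not\subset\Sigma_j$.

Since $\dim W^\perp=k+1$, there is a subspace $A\subset W^\perp$ of dimension $c+1$ with $\one\notin A$. Let $x$ be a smooth point of $Z\smallsetminus\Sigma_j$. The space $(T_xZ)^\perp$ has dimension $j+c$, and it contains both $A$ and $N_x$. By Lemma~\ref{lem:rank}, their dimensions sum to $j+c+1$, so $A\cap N_x\neq0$. Consequently
\[
I=\{([x],[a])\in(\PP(Z)\smallsetminus\PP(\Sigma_j))\times\PP(A):a\in N_x\}
\]
dominates $\PP(Z)$. By Lemma~\ref{lem:contact}, its fibers over $\PP(A)$ have dimension at most $\sigma_j$. Hence
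\[
n-j-c-1\leq\dim I\leq c+\sigma_j.
\]
This says $2c\geq h_j-1$, that is, $c\geq\lfloor h_j/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $W\subset Y_1$ be the linear space parallel to $L$, and let $d=\dim L=n-1-k$. Let $\delta_1<\dots<\delta_d$ be the $d$ largest integers that remain after the deletion. For each $j$, exactly $\min(k,\lfloor h_j/2\rfloor)$ of the deleted integers exceed $j$. So Proposition~\ref{prop:dimension} bounds $\dim(W\cap Y_j)$ by the number of remaining integers that exceed $j$. In particular, $\dim(W\cap Y_{\delta_i})\leq d-i$.

Let $L_j=\{x\in L:e_s(x)=e_s(v)\text{ for }s\leq j\}$. The points at infinity of the projective closure of $L_j$ lie in $\PP(W\cap Y_j)$. It follows that $\dim L_j\leq\dim(W\cap Y_j)$, and so
\begin{equation}\label{eq:dim}
\dim L_{\delta_i}\leq d-i.
\end{equation}

We choose $g_i\in\Span\{e_s-e_s(v):s\leq\delta_i\}$ inductively, so that $X_i=L\cap\{g_1=\dots=g_i=0\}$ has dimension at most $d-i$. By \eqref{eq:dim}, no component of $X_{i-1}$ of dimension $d-i+1$ lies in $L_{\delta_i}$. Since $K$ is infinite, a general $g_i$ vanishes identically on none of these components, as required.

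Now $X_d$ is finite and contains $L\cap S_nv$. It is defined in a $d$-dimensional affine space by equations of degrees at most $\delta_1,\dots,\delta_d$. B\'ezout's Theorem gives $|X_d|\leq\delta_1\cdots\delta_d$. Finally, \eqref{eq:U} is the case in which $n_i=n+1-i$ for all $i$.
\end{proof}

We close the section with the two examples promised in the introduction.

\begin{example}\label{ex:charp}
Let $n$ be a power of a prime $p$, and let $v$ list the elements of $\FF_n$. Suppose $p>2k$ and $n>2k+1$. The equations $x_{2i-1}+x_{2i}=2x_n$ for $1\leq i\leq k$ define a $k$-flat containing
\[
n(n-1)(n-3)\cdots(n-2k+1)(n-2k-1)!=\frac{n!}{(n-2)(n-4)\cdots(n-2k)}
\]
orbit points. If $p=2$ and $n\geq8$, the $1$-flat $x_1+x_2+x_3+x_4=0$ contains $n!/(n-3)$ orbit points. Both counts equal the bound in Theorem~\ref{thm:fields}.
\end{example}

\begin{example}\label{ex:lowdim}
Let $K=\CC$ and $1\leq d\leq n/2$. For $d$-dimensional flats, Theorem~\ref{thm:fields} gives the bound $n(n-2)\cdots(n-2d+2)\leq n^d$. Let $r=\lfloor n/d\rfloor$ and let $\zeta$ be a primitive $r$-th root of unity. Consider the vectors made of $d$ blocks $(y_i,\zeta y_i,\dots,\zeta^{r-1}y_i)$, followed by $n-rd$ fixed distinct numbers. They form a $d$-dimensional flat for any general one of them, and this flat contains at least $r^dd!\geq(n/6)^d$ points of its orbit.
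\end{example}

\section{Lemmas concerning slices, bases, and random sums}

From now on, $v\in\RR^n$ has distinct coordinates, $V$ is the set of these coordinates, $L$ is a $k$-flat for $v$, and $W$ is the linear space parallel to $L$.

\begin{definition}
A \emph{relation} of $L$ is a nonzero vector $a\in W^\perp$; equivalently, $a\neq0$ and $\sum_ia_ix_i$ is constant on $L$. A relation is \emph{short} if it has at most two nonzero entries. For $S\subset[n]$, let $\nu(S)$ be the dimension of the space of vectors in $W^\perp$ supported on $S$.
\end{definition}

We have $\nu([n])=k+1$. Since $\one\in W^\perp$, we have $\nu(S)\leq k$ for $S\neq[n]$.

\begin{lemma}\label{lem:slice}
Let $S\subsetneq[n]$, and assign distinct values from $V$ to the variables $x_i$ with $i\in S$. The resulting slice of $L$ in $\RR^{[n]\smallsetminus S}$ is either empty or a $(k-\nu(S))$-flat for the vector of unused values.
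\end{lemma}

\begin{proof}
Points of the slice have the required coordinate sum. If the slice is nonempty, the annihilator of its direction is the projection of $W^\perp$ to $\RR^{[n]\smallsetminus S}$. This has dimension $k+1-\nu(S)$.
\end{proof}

We recall the base packing theorem for matroids, in the case of vectors.

\begin{theorem}[Edmonds, \cite{Edm}]\label{thm:edmonds}
A finite family $(\alpha_i)_{i\in S}$ spanning $\RR^u$ contains $r$ disjoint bases if and only if $|T|\geq r\bigl(u-\dim\Span\{\alpha_i:i\in S\smallsetminus T\}\bigr)$ for all $T\subset S$.
\end{theorem}

\begin{lemma}\label{lem:packing}
Let $S\subset[n]$ with $u=\nu(S)\geq1$, and suppose $|T|\geq r\nu(T)$ for all $T\subset S$. Then there are $z\in\RR^u$ and a family $(\alpha_i)_{i\in S}$ containing $r$ disjoint bases of $\RR^u$ such that $\sum_{i\in S}x_i\alpha_i=z$ on $L$.
\end{lemma}

\begin{proof}
Form a matrix whose rows are a basis for the vectors in $W^\perp$ supported on $S$, and let $\alpha_i$ be its $i$-th column. Then $u-\dim\Span\{\alpha_i:i\in S\smallsetminus T\}=\nu(T)$, so Theorem~\ref{thm:edmonds} applies.
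\end{proof}

We will compare sampling without replacement to sampling with replacement.

\begin{lemma}\label{lem:sampling}
Let $x$ be a uniform $t$-tuple of distinct elements of an $m$-element set, and let $\xi$ be a $t$-tuple of independent uniform elements. If $t\leq m/2$, then $\EE f(x)\leq\exp(t^2/m)\,\EE f(\xi)$ for every function $f\geq0$.
\end{lemma}

\begin{proof}
The ratio of the two probability mass functions is at most $\prod_{i<t}(1-i/m)^{-1}$, and $(1-i/m)^{-1}\leq\exp(2i/m)$ for $i\leq m/2$.
\end{proof}

All random vectors below take finitely many values. In each argument, we fix a finitely generated additive group containing all the values that occur, and let $\chi$ range over its character group with Haar probability measure. Then
\begin{equation}\label{eq:fourier}
\Pr(X=z)=\int\overline{\chi(z)}\,\EE\chi(X)\,d\chi.
\end{equation}
The following lemma adapts the replication argument that Ferber, Jain, and Zhao \cite{FJZ} used to sharpen Hal\'asz's inequality for random signs.

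\begin{lemma}\label{lem:three}
Let $(\xi_i)_{i\in I}$ be finitely many independent uniform elements of a set of $m\geq4$ real numbers, and let $\beta_i\in\RR^u$. Suppose $I=I_1\sqcup I_2\sqcup I_3$, and let $\rho_l=\dim\Span\{\beta_i:i\in I_l\}$. Then for every $z$,
\[
\Pr\Bigl(\sum_{i\in I}\xi_i\beta_i=z\Bigr)\leq\Bigl(\frac5{6m}\Bigr)^{(\rho_1+\rho_2+\rho_3)/3}.
\]
\end{lemma}

\begin{proof}
Write the set as $\{y_1<\dots<y_m\}$, and let $\mathcal E$ be the number of solutions of $y_a+y_b=y_s+y_t$. We first recall the classical bound on $\mathcal E$. Given $s$ and $t$, a solution has $a\leq s$ or $b<t$, and each of $a,b$ determines the other. So there are at most $s+t-1$ solutions, and by reversing the order, at most $2m+1-s-t$. Summing the smaller bound over $s$ and $t$ gives
\[
\mathcal E\leq\frac{2m^3+m}{3}\leq\frac{25}{36}m^3.
\]

After conditioning on the superfluous $\xi_i$, we may assume that each family $(\beta_i)_{i\in I_l}$ is linearly independent. Let $\varphi_l(\chi)=\EE\chi(\sum_{i\in I_l}\xi_i\beta_i)$. By \eqref{eq:fourier} and linear independence,
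\[
\int|\varphi_l|^2=m^{-\rho_l},\qquad\int|\varphi_l|^4=(\mathcal E/m^4)^{\rho_l}.
\]
The Cauchy--Schwarz inequality gives $\int|\varphi_l|^3\leq(\frac5{6m})^{\rho_l}$. By \eqref{eq:fourier} and H\"older's inequality, the probability in question is at most $\int|\varphi_1\varphi_2\varphi_3|\leq\prod_l(\int|\varphi_l|^3)^{1/3}$.
\end{proof}

The last lemma of this section says that several random permutations usually generate a group with few orbits.

\begin{lemma}\label{lem:orbits}
Let $b\geq2$ and $q\geq1$. Let $\omega$ be the number of orbits on $[b]$ of the group generated by $q$ independent uniform elements of $S_b$. Then for every $y>0$,
\[
\EE\,y^{\omega-1}\leq\bigl(1+y(2b)^{(1-q)/2}\bigr)^{b-1}.
\]
\end{lemma}

\begin{proof}
Let $0\leq i\leq b-1$. By listing the orbits and cutting the list in $i$ places, we obtain $\binom{\omega-1}{i}$ distinct ordered partitions of $[b]$ into $i+1$ nonempty invariant sets.

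There are $\binom{b-1}{i}$ possible sequences of part sizes. Fix one, and let $D$ be its multinomial coefficient. There are $D$ ordered partitions with these sizes, and each is invariant with probability $D^{-q}$. Moreover,
\[
D\geq b(b-1)\cdots(b-i+1)\geq(2b)^{i/2}.
\]
The second inequality holds because $l(b+2-l)\geq2b$ for $2\leq l\leq b$, so that the geometric mean of $2,\dots,b$ is at least $\sqrt{2b}$. Therefore
\[
\EE\binom{\omega-1}{i}\leq\binom{b-1}{i}(2b)^{(1-q)i/2}.
\]
Now multiply by $y^i$, sum over $i$, and use $y^{\omega-1}\leq(1+y)^{\omega-1}$.
\end{proof}

\section{Theorem \ref{thm:main} in the case of no short relations}

In this section we show that a flat without short relations has fewer orbit points than the one in Example~\ref{ex:pairs}, whatever the parity of $n$.

\begin{proposition}\label{prop:noshort}
Let $k\geq1$ and $n\geq10^6k$. If $L$ has no short relation, then $|L\cap S_nv|<N(n,k)$.
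\end{proposition}

\begin{proof}
Let $x$ be a uniform point of $S_nv$, and let $\psi=\prod_{i=1}^k(n-2i+2)^{-1}$. Since $n!\,\psi\leq N(n,k)$, it suffices to prove $\Pr(x\in L)<\psi$. Set
\[
\lambda=n/k\geq10^6,\qquad q=\lfloor\sqrt\lambda/60\rfloor\geq16,\qquad r=6q\leq\sqrt\lambda/10.
\]
Note that
\begin{equation}\label{eq:size}
r(k+1)\leq k\sqrt\lambda/5\leq n/5000.
\end{equation}

\medskip\noindent
{\bf Case 1:} \emph{some nonempty $S\subset[n]$ satisfies $|S|\leq r\nu(S)$.} Take $S$ minimal under inclusion, and let $s=|S|$ and $u=\nu(S)\geq1$. By \eqref{eq:size}, we have $s\leq n/5000$. In particular, $u\leq k$ and $n-s-2k\geq n/2$.

We claim that $|T|\geq3\nu(T)$ for all $T\subset S$. For $T\neq S$, this follows from minimality. If $u=1$, then $s\geq3$ because there is no short relation. If $u\geq2$, removing one element from $S$ leaves a set $T$ with $\nu(T)\geq u-1$, so minimality gives $s-1>r(u-1)\geq3u$. This proves the claim.

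By Lemma~\ref{lem:packing}, an equation $\sum_{i\in S}x_i\alpha_i=z$ holds on $L$, where the $\alpha_i$ include three disjoint bases of $\RR^u$. Condition on the $s-3u$ coordinates in $S$ that lie outside these bases. The other $3u$ coordinates in $S$ are then drawn without replacement from $n-s+3u\geq n-s$ values. Lemmas~\ref{lem:sampling} and~\ref{lem:three} give
\[
\Pr\Bigl(\sum_{i\in S}x_i\alpha_i=z\Bigr)\leq\exp\Bigl(\frac{18u^2}{n}\Bigr)\Bigl(\frac5{6(n-s)}\Bigr)^u.
\]
Given all the coordinates in $S$, the probability that $x\in L$ is at most $\prod_{i=1}^{k-u}(n-s-2i+1)^{-1}$, by Lemma~\ref{lem:slice} and \eqref{eq:U}. Hence
\[
\Pr(x\in L)\leq\Bigl(\frac56\Bigr)^u\exp\Bigl(\frac{18u^2}{n}\Bigr)\prod_{i=1}^k\frac1{n-s-2i+1}.
\]
For $i\leq k$, we have $\frac{n-2i+2}{n-s-2i+1}\leq\exp(2(s+1)/n)$. Since $u\leq k$ and $s+1\leq(r+1)u$, we obtain
\[
\frac{\Pr(x\in L)}{\psi}\leq\Bigl(\frac56\exp\Bigl(\frac{2r+20}{\lambda}\Bigr)\Bigr)^u<1.
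\]

\medskip\noindent
{\bf Case 2:} \emph{every nonempty $S\subset[n]$ satisfies $|S|>r\nu(S)$.} Let $b=k+1$. By Lemma~\ref{lem:packing}, there are $\alpha_1,\dots,\alpha_n,z\in\RR^b$ such that $X=\sum_ix_i\alpha_i$ equals $z$ whenever $x\in L$, and there are disjoint sets $B_1,\dots,B_r\subset[n]$ that each index a basis. Define
\[
F_j(\chi,x)=\frac1{b!}\sum_{\tau\in\Sym(B_j)}\chi\Bigl(\sum_{i\in B_j}x_i\alpha_{\tau(i)}\Bigr),\qquad
\Phi_j(\chi)=\EE|F_j(\chi,\xi)|^2,
\]
where $\xi$ has independent coordinates, each uniform on $V$.

The distribution of $x$ is unchanged if we permute its coordinates within each $B_j$. Averaging over these permutations gives the first inequality in
\[
|\EE\chi(X)|\leq\EE\prod_{j=1}^r|F_j(\chi,x)|
\leq\exp\Bigl(\frac k{25}\Bigr)\prod_{j=1}^r\EE|F_j(\chi,\xi)|
\leq\exp\Bigl(\frac k{25}\Bigr)\prod_{j=1}^r\Phi_j(\chi)^{1/2}.
\]
The second is Lemma~\ref{lem:sampling}, since $(rb)^2/n\leq k/25$ by \eqref{eq:size}. The third is Cauchy--Schwarz. As $r/2=3q$, it follows from \eqref{eq:fourier} and H\"older's inequality that
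\begin{equation}\label{eq:holder}
\Pr(x\in L)\leq\exp(k/25)\,\max_j\int\Phi_j^{3q}.
\end{equation}

Fix $j$. Expanding $|F_j|^2$ and reindexing the $\xi_i$, we see that $\Phi_j(\chi)=\EE\chi(\Delta)$, where
\[
\Delta=\sum_{i\in B_j}\xi_i(\alpha_i-\alpha_{\tau(i)})
\]
and $\tau\in\Sym(B_j)$ is uniform and independent of $\xi$. Thus $\int\Phi_j^{3q}$ is the probability that $3q$ independent copies of $\Delta$ sum to $0$.

Condition on the $3q$ permutations in these copies, and divide them into three batches of $q$. Suppose that a batch generates a group with $\omega$ orbits on $B_j$. Since $(\alpha_i)_{i\in B_j}$ is a basis, the vectors $\alpha_i-\alpha_{\tau(i)}$ with $\tau$ in that batch span a space of dimension $b-\omega=k-(\omega-1)$. We apply Lemma~\ref{lem:three} and then average over the three independent batches. With $y=(6n/5)^{1/3}$ and $\theta=y(2b)^{(1-q)/2}$, Lemma~\ref{lem:orbits} gives
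\[
\int\Phi_j^{3q}\leq\Bigl(\frac5{6n}\Bigr)^k\bigl(\EE\,y^{\omega-1}\bigr)^3\leq\Bigl(\frac5{6n}\Bigr)^k(1+\theta)^{3k}.
\]
Since $2b\geq2k$ and $2b\geq4$, we have $(2b)^{3(q-1)/2}\geq2k\cdot2^{3q-5}$. Using $\lambda<3600(q+1)^2$ and $q\geq16$, we get
\[
\theta^3\leq\frac{20\lambda}{8^q}<\frac{72000(q+1)^2}{8^q}<10^{-6}.
\]
So $\theta<0.01$, and \eqref{eq:holder} yields
\[
\Pr(x\in L)\leq\Bigl(\frac56\cdot1.01^3\cdot\exp(1/25)\Bigr)^kn^{-k}<n^{-k}\leq\psi.\qedhere
\]
\end{proof}

\section{Completing the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:equality}}

It remains to treat flats with a short relation. For $1\leq k<n/2$, the definitions give
\begin{align}
2\lfloor n/2\rfloor\,N(n-2,k-1)&=N(n,k),\label{eq:rec2}\\
U(n-1,k-1)&=(n-1)(n-3)\cdots(n-2k+1)(n-2k)!.\label{eq:rec1}
\end{align}

\begin{lemma}\label{lem:one}
Let $1\leq k<n/2$. If $L$ has a relation with exactly one nonzero entry, then $|L\cap S_nv|\leq N(n,k)$, and the inequality is strict for even $n$.
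\end{lemma}

\begin{proof}
Some coordinate is constant on $L$, so $|L\cap S_nv|\leq U(n-1,k-1)$ by Lemma~\ref{lem:slice} and \eqref{eq:U}. By \eqref{eq:rec1}, this equals $N(n,k)$ for odd $n$ and is smaller for even $n$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose $L$ has a relation with support $\{1,2\}$. Then $(x_1,x_2)$ takes at most $n$ values on $L\cap S_nv$. If it takes $n$ values, then $n$ is even, and there is $c\in\RR$ such that $V=c-V$ and $x_1+x_2=c$ on $L$.
\end{lemma}

\begin{proof}
On $L$ we have $x_2=\gamma(x_1)$ for a nonconstant affine map $\gamma$, which proves the first claim. If $n$ values occur, then $\gamma$ permutes $V$ without fixed points. Being monotone, $\gamma$ must reverse the order of $V$, so $n$ is even. It exchanges $\min V$ and $\max V$, so $\gamma(y)=c-y$ with $c=\min V+\max V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Example~\ref{ex:pairs} and \eqref{eq:U} give $N(n,k)\leq M(n,k)\leq U(n,k)$. For even $n$, the two bounds agree. For odd $n$,
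\[
\frac{U(n,k)}{N(n,k)}=\prod_{i=1}^k\frac{n-2i+2}{n-2i+1}\leq\prod_{i=1}^k\sqrt{\frac{n-2i+2}{n-2i}}=\sqrt{\frac n{n-2k}}.
\]

Now let $n\geq10^6k$ be odd. We prove by induction on $k$ that every real $k$-flat $L$ satisfies $|L\cap S_nv|\leq N(n,k)$. The case $k=0$ is trivial. For $k\geq1$, Proposition~\ref{prop:noshort} and Lemma~\ref{lem:one} allow us to assume that $L$ has a relation with support $\{1,2\}$ and none with smaller support. Then $\nu(\{1,2\})=1$. By Lemmas~\ref{lem:two} and~\ref{lem:slice}, the set $L\cap S_nv$ is covered by at most $n-1$ slices, each of which is a $(k-1)$-flat in $n-2$ variables. Since $n-2\geq10^6(k-1)$, the induction hypothesis and \eqref{eq:rec2} give
\[
|L\cap S_nv|\leq(n-1)N(n-2,k-1)=N(n,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equality}]
The stated flats contain $N(n,k)$ orbit points, by the count in Example~\ref{ex:pairs}. We prove the converse by induction on $k$.

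Suppose $|L\cap S_nv|=N(n,k)$. By Proposition~\ref{prop:noshort} and Lemma~\ref{lem:one}, we may assume that $L$ has a relation with support $\{1,2\}$ and that $\nu(\{1,2\})=1$. By Lemma~\ref{lem:slice} and \eqref{eq:U}, each slice obtained by fixing $(x_1,x_2)$ contains at most $N(n-2,k-1)$ orbit points. In view of \eqref{eq:rec2} and Lemma~\ref{lem:two}, there are exactly $n$ such slices, and all of them attain this bound. The same lemma shows that $V=c-V$ and that $x_1+x_2=c$ on $L$, where $c/2$ is necessarily the mean of $V$. For $k=1$, comparing dimensions finishes the proof.

Let $k\geq2$. The unused values in each slice again have mean $c/2$. By induction, each slice is defined, within its coordinate-sum hyperplane, by $k-1$ equations $x_i+x_j=c$ on disjoint pairs. Viewed in $\RR^{n-2}$, the slices are parallel and all contain $(c/2,\dots,c/2)$, so they coincide. Thus the same $k-1$ equations hold on all of them. Viewed in $L$, they are distinct parallel hyperplanes, so they affinely span $L$. Hence all $k$ equations hold on $L$, and comparing dimensions completes the proof.
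\end{proof}

\end{document}
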